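\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short approach to cdh zero-cycles on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna gave a criterion for the $cdh$ Chow group of zero-cycles on a normal
complex projective variety to agree with the Chow group of a resolution. We
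give a short proof, with integral coefficients, in which Chern classes and
Deligne cohomology are replaced by the numerical independence of exceptional
divisors and the divisibility of $\C^*$.

We also give a short proof of his companion theorem, which embeds $CH^d(X)$ in
$KH_0(X)$ up to torsion when $X$ has isolated singularities. Of its
cohomological hypotheses, only $H^d(X,\sO_X)=0$ turns out to be needed.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to give short proofs of the two main theorems of
Krishna's paper \cite{Krishna} on zero-cycles and the $cdh$ topology.

Let $X$ be a normal projective variety of dimension $d$ over an algebraically
closed field of characteristic zero, and let $\wt X\to X$ be a resolution with
normal crossing exceptional divisor $E$. Levine and Weibel \cite{LW} defined a
Chow group of zero-cycles $CH^d(X)$, which can be much larger than
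$CH^d(\wt X)$. Krishna proposed to compare the two groups through homotopy
$K$-theory. His $cdh$ version of the Chow group is
\[
F^dKH^M_0(X)={\rm Image}\left(H^d_{cdh}(X,\sK^M_d)\to KH_0(X)\right),
\]
where $\sK^M_d$ is the Milnor $K$-sheaf. His main theorem on this group
\cite[Theorem~11.2]{Krishna} states, over $\C$, that it is isomorphic to
$CH^d(\wt X)$ whenever the restriction map
\begin{equation}\label{eqn:hyp}
H^{d-1}_{cdh}(\wt X,\sK^M_{d-1})_{hom}\otimes\C^*\to
H^{d-1}_{cdh}(E,\sK^M_{d-1})_{hom}\otimes\C^*
\end{equation}
is surjective. The proof constructs Chern classes from $KH$-theory to Deligne
cohomology and studies them on $E$ and on $\wt X$. It also uses the Hodge
conjecture for one-cycles and the Albanese variety of a singular variety.

We prove this theorem in Section~\ref{section:res}
(Theorem~\ref{thm:main}) without any of these tools. The kernel of the
comparison map is generated by boundaries of products $a\cdot c$, where $a$ is a
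zero-cycle class on $E$ and $c\in\C^*$. Since $c$ has roots of every order, we
may replace $a$ by a multiple. A suitable multiple has the same degrees on the
components of $E$ as some one-cycle on $\wt X$. Subtracting this one-cycle does
not change the boundary, and leaves a class to which the hypothesis applies.

The companion theorem \cite[Theorem~5.8]{Krishna} states that $CH^d(X)$ embeds
in $KH_0(X)$ up to torsion if $X$ has isolated singularities and
$H^d(X,\Omega^p_X)=0$ for $p\le d-2$. We prove it in
Sections~\ref{section:forms} and~\ref{section:KH} (Theorem~\ref{thm:KH}), which
are independent of Section~\ref{section:res}. Like Krishna, we start from the
description of the fibre of $K\to KH$ by Corti\~nas, Haesemeyer and Weibel. We
then use the fact that this fibre is the same for $X$ as for an affine
neighbourhood of the singular points. This removes the calculations on $E$ and
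its thickenings in \cite[Sections~3, 4]{Krishna}. The Riemann--Roch theorem for
higher $K$-theory proved there is not needed either.

Several of the ideas are borrowed. Lemma~\ref{lem:product} was proved for the
Zariski cohomology of normal crossing divisors in
\cite[Proposition~8.2]{KrishnaAR}, and its $cdh$ form for such divisors is
stated and used in \cite{Krishna}. We prove it here in full.
Lemma~\ref{lem:index} is a standard consequence of Mumford's negativity argument
\cite{Mumford}, which we reproduce. The way we combine these lemmas is modelled
on the use of ${\rm Pic}(E)\otimes\C^*\to SK_1(E)$ for normal surfaces, as in
Krishna and Srinivas \cite{KS}. Lemma~\ref{lem:Hodge} is the surjectivity
principle familiar from the theory of Du Bois singularities. A form of it is used
for another purpose in \cite[Lemma~6.9]{Krishna}.

We know of no other proofs of the two theorems, but there is related later work.
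Morrow \cite{Morrow} describes $CH^d(X)$ by cycles with modulus on $\wt X$. Binda
and Krishna \cite{BK} show that $CH^d(X)$ maps onto $cdh$ motivic cohomology with
uniquely divisible kernel. Shen \cite{Shen} studies $K$-regularity through
vanishing theorems for Du Bois complexes, and Section~\ref{section:forms} is close
to that work in spirit. Burke, Popa and Shen \cite[Section~27]{BPS} compare these
groups of zero-cycles with $cdh$ cohomology, with applications to rational
singularities. We use none of these results.

\section{Recollections on cdh cohomology}\label{section:recall}
Throughout, $k$ is an algebraically closed field of characteristic zero. Schemes
are separated and of finite type over $k$, and varieties are integral. We write
$H^*_{cdh}(Y,\sF)$ for the cohomology of the $cdh$ sheaf associated to $\sF$. By
resolution of singularities, this sheaf depends only on the values of $\sF$ on
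smooth schemes. We put
\[
A^n_q(Y)=H^n_{cdh}(Y,\sK^M_q).
\]
The following standard facts are also the starting point of \cite{Krishna}.

\subsection{Descent}\label{sub:descent}
The groups $H^n_{cdh}(Y,\sF)$ depend only on $Y_{\rm red}$, commute with direct
sums of sheaves, and vanish for $n>\dim Y$. Let $Y'\to Y$ be proper and an
isomorphism outside a closed subscheme $Z\subset Y$ with inverse image $Z'$. Then
there is a long exact Mayer--Vietoris sequence, natural in $\sF$,
\[
H^{n-1}_{cdh}(Z',\sF)\xrightarrow{\partial}H^n_{cdh}(Y,\sF)\to
H^n_{cdh}(Y'\amalg Z,\sF)\to H^n_{cdh}(Z',\sF).
\]
See \cite[Sections~5, 12]{SV}.

\subsection{Milnor $K$-sheaves on smooth schemes}\label{sub:Gersten}
On smooth schemes, $\sK^M_q$ has a Gersten resolution and is a homotopy invariant
sheaf with transfers \cite{Kerz}. Its Zariski and $cdh$ cohomology therefore agree
\cite[Propositions~13.9, 13.27]{MVW}. For smooth $Y$, this gives Bloch's formula
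$A^q_q(Y)\cong CH^q(Y)$, which is compatible with pull-back. If $Y$ is smooth of
pure dimension $n\le q$, the last term of the resolution gives a surjection
\begin{equation}\label{eqn:Gersten}
\bigoplus_{y\in Y(k)}K^M_{q-n}(k)\surj A^n_q(Y).
\end{equation}

\subsection{The cycle class map}\label{sub:cycle}
Let $Y$ be a normal projective variety of dimension $d$. The lowest steps
$F^d_BK_0(Y)$ and $F^d_BKH_0(Y)$ of the Brown filtrations are the images of
$H^d_{Zar}(Y,\sK_d)$ and $H^d_{cdh}(Y,\sK_d)$ under the edge maps of the descent
spectral sequences ({\sl cf.} \cite{Haes}). The image of $A^d_d(Y)$ in $KH_0(Y)$
is $F^dKH^M_0(Y)$.

The cycle class map $CH^d(Y)\to K_0(Y)$ is injective \cite[Theorem~3.2]{Levine}.
If the singularities are isolated, its image is $F^d_BK_0(Y)$, by Bloch's formula
$CH^d(Y)\cong H^d_{Zar}(Y,\sK_d)$ \cite{BV}. For smooth $Y$ we have
$K_0(Y)=KH_0(Y)$, and hence
\begin{equation}\label{eqn:smooth}
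CH^d(Y)\cong A^d_d(Y)\xrightarrow{\cong}F^dKH^M_0(Y).
\end{equation}

\section{Zero-cycles on a normal variety and its resolution}\label{section:res}
Right multiplication by the symbol of $c\in k^*$ is a map of sheaves
$\sK^M_q\to\sK^M_{q+1}$. It gives a bilinear product
\[
A^n_q(Y)\otimes k^*\to A^n_{q+1}(Y),\qquad a\otimes c\mapsto a\cdot c,
\]
which commutes with pull-backs and with the boundary maps $\partial$.

\begin{lem}\label{lem:product}
This product is surjective if $\dim Y\le n\le q$.
\end{lem}
\begin{proof}
Suppose first that $Y$ is smooth. Components of dimension less than $n$
contribute nothing, so we may use \eqref{eqn:Gersten}. This surjection is
compatible with the product, since constants are units for all the valuations in
the Gersten complex. The claim follows because
$K^M_{q-n}(k)\otimes k^*\to K^M_{q-n+1}(k)$ is surjective by the definition of
Milnor $K$-theory.

In general we may assume that $Y$ is reduced, and we use induction on $n$. For
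$n=0$, the scheme $Y$ is smooth. For $n\ge1$, take a resolution $Y'\to Y$ which
is an isomorphism outside $Z=Y_{\rm sing}$. Both $Z$ and its inverse image $Z'$
have dimension at most $n-1$. So \S\ref{sub:descent} gives a commutative diagram
with exact rows
\[
\minCDarrowwidth14pt
\begin{CD}
A^{n-1}_q(Z')\otimes k^* @>>> A^n_q(Y)\otimes k^* @>>>
A^n_q(Y')\otimes k^* @>>> 0\\
@VVV @VVV @VVV\\
A^{n-1}_{q+1}(Z') @>>> A^n_{q+1}(Y) @>>> A^n_{q+1}(Y') @>>> 0.
\end{CD}
\]
The left vertical map is onto by induction and the right one by the smooth case.
Hence the middle one is onto.
\end{proof}

For the rest of this section, $k=\C$ and $X$ is a normal projective scheme of
dimension $d\ge2$. Let $f:\wt X\to X$ be a projective resolution which is an
isomorphism outside $S=X_{\rm sing}$, and such that $E=f^{-1}(S)_{\rm red}$ is a
strict normal crossing divisor. Let $E_1,\dots,E_m$ be the components of $E$. By
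normality, $\dim S\le d-2$ and $X$ is a disjoint union of varieties. Those of
dimension less than $d$ contribute nothing to Theorem~\ref{thm:main}, so we may
and do assume that $X$ is irreducible.

\begin{lem}\label{lem:index}
The image of the map
\[
CH^{d-1}(\wt X)\to\Z^m,\qquad b\mapsto(b\cdot E_1,\dots,b\cdot E_m),
\]
has finite index.
\end{lem}
\begin{proof}
Otherwise some divisor $D=\sum n_iE_i\ne0$ has degree zero on every curve. Let
$e\le d-2$ be the largest dimension of an image $f(E_i)$ with $n_i\ne0$. Cut
$\wt X$ by the pull-backs of $e$ general hyperplane sections of $X$ and by
$d-2-e$ general hyperplane sections of $\wt X$. By Bertini's theorem, we get a
smooth connected surface $T$ which $f$ maps birationally onto its image. Thus
$L=f^*\sO_X(1)|_T$ satisfies $L^2>0$.

A component $E_i$ of $D$ misses $T$ if $\dim f(E_i)<e$. If $\dim f(E_i)=e$, it
meets $T$ in a nonempty curve contracted by $f$, and no two of these curves share
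a component. After changing the sign of $D$ if necessary, we can therefore write
$D|_T=P-P'$, where $P$ and $P'$ are effective without common components, $P\ne0$
and $L\cdot P=0$. The Hodge index theorem gives $P^2<0$. Hence
$D\cdot P=P^2-P'\cdot P<0$, a contradiction.
\end{proof}

Let $r$ denote restriction from $\wt X$ to $E$. Restricting further to the smooth
varieties $E_i$ and taking degrees, we get a map
\[
\deg:A^{d-1}_{d-1}(E)\to\bigoplus_iCH^{d-1}(E_i)\to\Z^m=H^{2d-2}(E,\Z).
\]
Its kernel is the homologically trivial part $A^{d-1}_{d-1}(E)_{hom}$. For a
one-cycle $b\in A^{d-1}_{d-1}(\wt X)=CH^{d-1}(\wt X)$, we have
$\deg r(b)=(b\cdot E_i)_i$. In particular, $r$ preserves homological triviality,
and we put
\[
Q={\rm Coker}\left(A^{d-1}_{d-1}(\wt X)_{hom}\xrightarrow{r}
A^{d-1}_{d-1}(E)_{hom}\right).
\]
The cokernel of \eqref{eqn:hyp} is then $Q\otimes\C^*$. The second assertion below
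is \cite[Theorem~11.2]{Krishna}.

\begin{thm}\label{thm:main}
There is an exact sequence
\[
Q\otimes\C^*\to H^d_{cdh}(X,\sK^M_d)\xrightarrow{f^*}CH^d(\wt X)\to0.
\]
If the map \eqref{eqn:hyp} is surjective, then
\[
F^dKH^M_0(X)\to F^dKH^M_0(\wt X)\cong CH^d(\wt X)
\]
is an isomorphism.
\end{thm}
\begin{proof}
Since $S$ and $E$ have dimension less than $d$, the Mayer--Vietoris sequence
gives an exact sequence
\[
A^{d-1}_d(E)\xrightarrow{\partial}A^d_d(X)\xrightarrow{f^*}A^d_d(\wt X)\to0
\]
with $\partial\circ r=0$. By Lemma~\ref{lem:product}, the kernel of $f^*$ is
generated by the elements $\partial(a\cdot c)$ with $a\in A^{d-1}_{d-1}(E)$ and
$c\in\C^*$. Such an element vanishes if $a=r(b)$, because
$r(b)\cdot c=r(b\cdot c)$. So $a\otimes c\mapsto\partial(a\cdot c)$ defines a map
$Q\otimes\C^*\to{\rm Ker}(f^*)$.

To see that it is onto, take any generator $\partial(a\cdot c)$. By
Lemma~\ref{lem:index}, there are an integer $N\ge1$ and a one-cycle $b$ on
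$\wt X$ such that $a_0=Na-r(b)$ lies in $A^{d-1}_{d-1}(E)_{hom}$. Choose
$u\in\C^*$ with $u^N=c$. Then
\[
\partial(a\cdot c)=\partial(Na\cdot u)=\partial(a_0\cdot u).
\]
This proves the first assertion.

If \eqref{eqn:hyp} is surjective, then $Q\otimes\C^*=0$. By the first assertion
and \eqref{eqn:smooth}, the composite
\[
A^d_d(X)\surj F^dKH^M_0(X)\to F^dKH^M_0(\wt X)
\]
is an isomorphism. As the first map is onto, both maps are isomorphisms.
\end{proof}

\begin{remk}
The theorem also holds if $\wt X$ is only proper. Choose a birational morphism
$g:X'\to\wt X$ with $X'$ smooth and projective. For Lemma~\ref{lem:index}, apply
its proof to $g^*D$. For \eqref{eqn:smooth}, use that $g^*$ is injective on
$CH^d(\wt X)$. Projectivity of $\wt X$ was used nowhere else.
\end{remk}

\section{Zariski and cdh cohomology of differential forms}\label{section:forms}
We return to an arbitrary $k$ as in Section~\ref{section:recall}. Differential
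forms are taken over $k$ unless another field is indicated, and $\Omega^{\le p}$,
$\Omega^{>p}$ are the brutal truncations of the de Rham complex. On a smooth
scheme, the Zariski and $cdh$ cohomology of each $\Omega^i$ agree
\cite[Corollary~2.5]{CHW1}.

\begin{lem}\label{lem:Hodge}
Let $Y$ be a quasi-projective variety. For all $n$ and $p$, the image of
\[
\alpha:\bH^n_{Zar}(Y,\Omega^{\le p})\to\bH^n_{cdh}(Y,\Omega^{\le p})
\]
contains the image of $\bH^n_{cdh}(Y,\Omega^\bullet)$. If $Y$ is projective, then
$\alpha$ is surjective.
\end{lem}
\begin{proof}
The $cdh$ groups are the Zariski hypercohomology groups of a proper $cdh$
hypercover $Y_\bullet\to Y$ by smooth schemes. So all the groups commute with
extension of $k$, and by the Lefschetz principle we may take $k=\C$.

Embed $Y$ as a closed subscheme of a smooth variety, and let $\widehat M$ be the
formal completion along $Y$. Restriction of forms gives maps
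\[
\bH^n(\widehat M,\Omega^\bullet_{\widehat M})\to\bH^n_{Zar}(Y,\Omega^\bullet)\to
\bH^n_{Zar}(Y_\bullet,\Omega^\bullet)=\bH^n_{cdh}(Y,\Omega^\bullet).
\]
Analytification and the inclusion of the constants identify both ends with
$H^n(Y_{\rm an},\C)$, by \cite[Theorem~IV.1.1]{Hart} and by cohomological descent
\cite{Deligne} respectively. So the composite is an isomorphism, and the second
map is onto. This gives the first assertion. If $Y$ is projective, the Hodge
spectral sequence of $Y_\bullet$ degenerates at $E_1$ (\cite{Deligne},
\cite[Theorem~4.5]{DB}). Thus $\bH^n_{cdh}(Y,\Omega^\bullet)$ maps onto
$\bH^n_{cdh}(Y,\Omega^{\le p})$, which gives the second assertion.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $X$ be a projective variety of dimension $d\ge2$ with finite singular locus
$S$, and let $U\supset S$ be a nonempty affine open subset. For $p\ge0$, the group
\[
V_p=\bH^{d-1+p}_{cdh}(U,\Omega^{\le p})
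\]
vanishes if $H^d_{Zar}(X,\Omega^p_X)=0$, and also if $p=d-1$.
\end{prop}
\begin{proof}
Put $n=d-1+p$. Since $U$ is affine and $n>p$, we have
\begin{equation}\label{eqn:affine}
\bH^n_{Zar}(U,\Omega^{\le p})=\bH^{n+1}_{Zar}(U,\Omega^{\le p})=0.
\end{equation}
Let $\pi$ be the morphism from the $cdh$ site to the Zariski site of $X$, and let
$\sC$ be the cone of $\Omega^{\le p}_X\to R\pi_*\Omega^{\le p}_{cdh}$. Its
cohomology sheaves are supported on the finite set $S$. Together with
\eqref{eqn:affine}, this gives $\bH^n(X,\sC)\cong\bH^n(U,\sC)\cong V_p$. So there
is an exact sequence
\[
\bH^n_{Zar}(X,\Omega^{\le p})\xrightarrow{\alpha}\bH^n_{cdh}(X,\Omega^{\le p})
\to V_p\to\bH^{d+p}_{Zar}(X,\Omega^{\le p}).
\]
The map $\alpha$ is onto by Lemma~\ref{lem:Hodge}. The last group is a quotient of
$H^d_{Zar}(X,\Omega^p_X)$, since $\dim X=d$. This proves the first case.

Next consider the exact sequence
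\[
\bH^n_{cdh}(U,\Omega^\bullet)\to V_p\to\bH^{d+p}_{cdh}(U,\Omega^{>p}).
\]
Its first map is zero, by Lemma~\ref{lem:Hodge} for $U$ and \eqref{eqn:affine}.
Hence
\begin{equation}\label{eqn:inj}
V_p\inj\bH^{d+p}_{cdh}(U,\Omega^{>p}).
\end{equation}
Now let $p=d-1$, and let $\wt U\to U$ be a resolution. For $i\ge d$, the sheaf
$\Omega^i$ has no $cdh$ cohomology on schemes of dimension less than $d$. This is
clear for smooth schemes, and follows in general from \S\ref{sub:descent} by
induction on the dimension. By \S\ref{sub:descent} again, the target of
\eqref{eqn:inj} is
\[
\bH^{2d-1}_{cdh}(\wt U,\Omega^{>d-1})=H^{d-1}_{Zar}(\wt U,\Omega^d_{\wt U}).
\]
This vanishes by the Grauert--Riemenschneider theorem, as $U$ is affine and
$d\ge2$.
\end{proof}

\begin{remk}\label{remk:stronger}
In fact $V_p=0$ for every $p\ge1$. The Du Bois complexes of $X$ satisfy
${\mathcal H}^q(\underline{\Omega}^i_X)=0$ for $i+q>d$, by the theorem of
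Guill\'en, Navarro Aznar, Puerta and Steenbrink \cite[Theorem~7.29]{PS}. They are
the derived direct images of $\Omega^i$ from a smooth proper hypercover, so
$H^q_{cdh}(U,\Omega^i)=0$ for $i+q>d$. The target of \eqref{eqn:inj} therefore
vanishes for $p\ge1$.
\end{remk}

\section{$K$-theory and $KH$-theory of isolated singularities}\label{section:KH}
Let $\wt K(Y)$ be the homotopy fibre of $K(Y)\to KH(Y)$. It satisfies Zariski
descent and vanishes on smooth schemes. We need the following results of
Corti\~nas, Haesemeyer and Weibel (\cite[Theorems~1.6, 2.2]{CHW1} and \cite{CHW2};
{\sl cf.} \cite[Section~1]{CHWW}). The group $\wt K_0(Y)$ is a $\Q$-vector space.
It has a natural decomposition $\bigoplus_i\wt K^{(i)}_0(Y)$ such that the Adams
operation $\psi^2$ acts as $2^i$ on the image of $\wt K^{(i)}_0(Y)$ in
$K_0(Y)_\Q$. Moreover, there are exact sequences
\begin{equation}\label{eqn:CHW}
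\bH^{2i-2}_{cdh}(Y,\Omega^{\le i-1}_{/\Q})\to\wt K^{(i)}_0(Y)\to
HC^{(i-1)}_{-1}(Y/\Q).
\end{equation}
The last term is zero for affine $Y$, since a ring has no cyclic homology in
negative degrees.

The first assertion below is \cite[Theorem~5.8]{Krishna}.

\begin{thm}\label{thm:KH}
Suppose that the normal projective $k$-variety $X$ has dimension $d$ and isolated
singularities, and that $H^d_{Zar}(X,\Omega^p_X)=0$ for $0\le p\le d-2$. Then
\[
CH^d(X)_\Q\xrightarrow{\cong}F^d_BK_0(X)_\Q\inj F^d_BKH_0(X)_\Q.
\]
The same conclusion holds if the vanishing is assumed only for $p=0$.
\end{thm}
\begin{proof}
The isomorphism was recalled in \S\ref{sub:cycle}. For the injectivity we may
assume $d\ge2$, since otherwise $X$ is smooth. A smooth closed point $x$ is
regularly embedded with trivial normal bundle of rank $d$. So
$\psi^2[\sO_x]=2^d[\sO_x]$, by the Adams--Riemann--Roch theorem for $K_0$
\cite[Theorem~V.6.3]{FL}. These classes generate $F^d_BK_0(X)$. Thus an element of
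$F^d_BK_0(X)_\Q$ which dies in $KH_0(X)_\Q$ comes from $\wt K_0(X)$ and, by
comparison of eigenvalues, from $\wt K^{(d)}_0(X)$. We show that this group is
zero.

Choose a nonempty affine open set $U$ containing the singular points. Zariski
descent for $X=U\cup X_{\rm reg}$ gives $\wt K(X)\simeq\wt K(U)$. By
\eqref{eqn:CHW} for $U$, it suffices to show that
\[
\bH^{2d-2}_{cdh}(U,\Omega^{\le d-1}_{/\Q})=0.
\]
Filter $\Omega^{\le d-1}_{/\Q}$ by the subcomplexes generated by
$\Omega^j_{k/\Q}$. On smooth schemes, and hence after $cdh$ sheafification, the
graded pieces are
\[
\Omega^j_{k/\Q}\otimes_k\Omega^{\le d-1-j}[-j],\qquad 0\le j\le d-1.
\]
In degree $2d-2$, the $cdh$ hypercohomology of the $j$th piece on $U$ is
$\Omega^j_{k/\Q}\otimes_kV_{d-1-j}$. All these groups vanish by
Proposition~\ref{prop:vanish}, which proves the first assertion. By
Remark~\ref{remk:stronger}, the hypothesis is needed only for $V_0$. This proves
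the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} L. Barbieri-Viale, {\sl Zero-cycles on singular varieties: torsion
and Bloch's formula\/}, J. Pure Appl. Algebra, {\bf 78}, (1992), 1--13.
\bibitem{BK} F. Binda, A. Krishna, {\sl Suslin homology via cycles with modulus
and applications\/}, arXiv:2202.06808.
\bibitem{BPS} A. Burke, M. Popa, W. Shen, {\sl Negative $K$-theory, motivic
cohomology, and Hodge theory\/}, arXiv:2607.12672.
\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, {\sl $K$-theory
of cones of smooth varieties\/}, J. Algebraic Geom., {\bf 22}, (2013), 13--34.
\bibitem{CHW1} G. Corti\~nas, C. Haesemeyer, C. Weibel, {\sl $K$-regularity,
$cdh$-fibrant Hochschild homology, and a conjecture of Vorst\/}, J. Amer. Math.
Soc., {\bf 21}, (2008), 547--561.
\bibitem{CHW2} G. Corti\~nas, C. Haesemeyer, C. Weibel, {\sl Infinitesimal
cohomology and the Chern character to negative cyclic homology\/}, Math. Ann.,
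{\bf 344}, (2009), 891--922.
\bibitem{Deligne} P. Deligne, {\sl Th\'eorie de Hodge. III\/}, Publ. Math. IH\'ES,
{\bf 44}, (1974), 5--77.
\bibitem{DB} Ph. Du Bois, {\sl Complexe de de Rham filtr\'e d'une vari\'et\'e
singuli\`ere\/}, Bull. Soc. Math. France, {\bf 109}, (1981), 41--81.
\bibitem{FL} W. Fulton, S. Lang, {\sl Riemann--Roch algebra\/}, Grundlehren Math.
Wiss., {\bf 277}, Springer, 1985.
\bibitem{Haes} C. Haesemeyer, {\sl Descent properties of homotopy $K$-theory\/},
Duke Math. J., {\bf 125}, (2004), 589--620.
\bibitem{Hart} R. Hartshorne, {\sl On the De Rham cohomology of algebraic
varieties\/}, Publ. Math. IH\'ES, {\bf 45}, (1975), 5--99.
\bibitem{Kerz} M. Kerz, {\sl The Gersten conjecture for Milnor $K$-theory\/},
Invent. Math., {\bf 175}, (2009), 1--33.
\bibitem{Krishna} A. Krishna, {\sl A cdh approach to zero-cycles on singular
varieties\/}, arXiv:1003.0264.
\bibitem{KrishnaAR} A. Krishna, {\sl An Artin--Rees theorem and applications to
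zero cycles\/}, arXiv:0804.1699.
\bibitem{KS} A. Krishna, V. Srinivas, {\sl Zero-cycles and $K$-theory on normal
surfaces\/}, Ann. of Math., {\bf 156}, (2002), 155--195.
\bibitem{Levine} M. Levine, {\sl Zero-cycles and $K$-theory on singular
varieties\/}, Proc. Sympos. Pure Math., {\bf 46}, (1987), 451--462.
\bibitem{LW} M. Levine, C. Weibel, {\sl Zero cycles and complete intersections on
singular varieties\/}, J. Reine Angew. Math., {\bf 359}, (1985), 106--120.
\bibitem{MVW} C. Mazza, V. Voevodsky, C. Weibel, {\sl Lecture notes on motivic
cohomology\/}, Clay Math. Monographs, {\bf 2}, Amer. Math. Soc., 2006.
\bibitem{Morrow} M. Morrow, {\sl Zero cycles on singular varieties and their
desingularisations\/}, Doc. Math., Extra Vol. Merkurjev, (2015), 465--486.
\bibitem{Mumford} D. Mumford, {\sl The topology of normal singularities of an
algebraic surface and a criterion for simplicity\/}, Publ. Math. IH\'ES, {\bf 9},
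(1961), 5--22.
\bibitem{PS} C. Peters, J. Steenbrink, {\sl Mixed Hodge structures\/}, Ergeb.
Math. Grenzgeb. (3), {\bf 52}, Springer, 2008.
\bibitem{Shen} W. Shen, {\sl On higher Du Bois singularities and
$K$-regularity\/}, arXiv:2504.12402.
\bibitem{SV} A. Suslin, V. Voevodsky, {\sl Bloch--Kato conjecture and motivic
cohomology with finite coefficients\/}, The arithmetic and geometry of algebraic
cycles (Banff, 1998), 117--189, Kluwer, 2000.
\end{thebibliography}
\end{document}
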